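\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sF}{\mathscr{F}}

\title{Iwasawa series and holonomic $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $f(T,\theta)$ be the Iwasawa series of a Kubota--Leopoldt $p$-adic $L$-function. We prove that $\frac12 f(T,\theta)$ is transcendental modulo $p$, even over the field generated by all the series $(1+T)^c$ with $c\in\ZZ_p$. Transcendence had been deduced by Sun from Borel's normality conjecture. Our proof is unconditional and uses the ring of differential operators in characteristic $p$. We also show that a $D$-finite series with integer coefficients is holonomic modulo every prime. It follows that a $P$-recursive integer sequence has at most linear subword complexity modulo every prime power, which answers a question of Garrabrant and Pak.
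\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, let $\OO$ be the valuation ring of $\overline{\QQ}_p$, and let $\kk=\overline{\mathbb F}_p$ be its residue field. Let $\theta$ be an even Dirichlet character of the first kind. By a theorem of Iwasawa, the $p$-adic $L$-function of $\theta$ has the form $L_p(s,\theta)=f(u^s-1,\theta)$, where $u$ is a topological generator of $1+2p\ZZ_p$. The \emph{Iwasawa series} $\frac12f(T,\theta)$ has a reduction $F_\theta\in\kk((T))$ (details are recalled in \S\ref{sec: Iwasawa}). The theorem of Ferrero and Washington \cite{FW}, reproved by Sinnott \cite{Sinnott}, says that $F_\theta\neq0$. The question behind this article is whether $F_\theta$ is transcendental over $\kk(T)$. By Christol's theorem \cite{Christol79}, it is the same to ask whether its coefficients escape every finite automaton in base $p$.

Let $\Omega\subseteq\kk((T))$ be the field of \emph{pseudo-rational functions}, generated over $\kk$ by the series $(1+T)^c$ with $c\in\ZZ_p$. For odd $p$, Angl\`es \cite{Angles} proved that $F_\theta\notin\Omega$, and Angl\`es and Ranieri \cite{AR} proved linear independence over $\Omega$ for families of these series. Sun showed that $F_\theta$ satisfies no linear differential equation with constant coefficients \cite{SunDer}. He also deduced the transcendence of $F_\theta$ from Borel's conjecture that irrational algebraic $p$-adic integers are normal \cite{SunBorel}. To our knowledge no unconditional proof has been given.

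Our approach comes from Zhang's work on Keller maps \cite{Zhang}. Set $\partial^{[b]}:=\frac1{b!}\frac{d^b}{dT^b}$. Zhang treats these infinitely many operators as one Hasse--Schmidt derivation, solves for it recursively through an \'etale equation, and uses the resulting bound to show that a $D$-module in characteristic $p$ is small. The same recursion shows that a series algebraic over $\Omega$ generates a small module over $D_\Omega:=\bigoplus_{b\geq0}\Omega\,\partial^{[b]}$. We will see that the Iwasawa series generate a free one. This gives our first main result, proved in \S\ref{sec: Iwasawa}.

\begin{theorem}[=Theorem \ref{thm: transcendence}]\label{main 1}
Let $p$ be any prime, and let $\theta_1,\dots,\theta_r$ be even Dirichlet characters of the first kind with pairwise distinct reductions. If $P_1,\dots,P_r\in D_\Omega$ are not all zero, then $\sum_iP_i(F_{\theta_i})$ is transcendental over $\Omega$. In particular, every $F_\theta$ is transcendental over $\kk(T)$.
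\end{theorem}

Here reductions are compared as characters $(\ZZ/M)^\times\to\kk^\times$ for a common modulus $M$. A consequence in characteristic $0$ is that $L_p(s,\theta)$ satisfies no linear differential equation whose coefficients are exponential polynomials (Corollary \ref{cor: char 0}). We do not prove that the $F_{\theta_i}$ are algebraically independent.

The size of a $D$-module also controls the reductions of $D$-finite series. For a sequence over a finite alphabet, let $c(N)$ be the number of its distinct subwords of length $N$. Garrabrant and Pak \cite{GP} proved that the parity of a $P$-recursive integer sequence satisfies $c(N)<2^N$ for large $N$, and asked for sharper bounds. One has $c(N)=O(N)$ for automatic sequences \cite{AS}. Automaticity modulo $p$ is known for diagonals of rational functions \cite{DL}, and in the presence of a strong Frobenius structure \cite{Christol86,VM}, but it fails in general (Example \ref{ex: not automatic}). In \S\ref{sec: holonomic} we prove that the linear bound always holds.

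\begin{theorem}[=Theorem \ref{thm: complexity}]\label{main 2}
Let $g\in\ZZ[[x_1,\dots,x_d]]$ be $D$-finite. Then $g$ is holonomic modulo every prime. Modulo any fixed prime power, the array of coefficients of $g$ contains $O(N^d)$ distinct cubical patterns of side $N$. In particular, a $P$-recursive integer sequence satisfies $c(N)=O(N)$ modulo every prime power.
\end{theorem}

For $d=1$ the order of growth is optimal, since $c(N)>N$ unless the sequence is eventually periodic. The two lines of argument combine as follows.

\begin{theorem}[=Corollary \ref{cor: not D-finite}]
Let $g\in\OO[[x_1,\dots,x_d]]$ be $D$-finite, with reduction $\bar g$, and let $s_1,\dots,s_d\in\Omega\cap T\kk[[T]]$. Then $F_\theta\neq\bar g(s_1,\dots,s_d)$ for every $\theta$. In particular, $F_\theta$ is not the reduction of a $D$-finite series.
\end{theorem}

\section{Series of finite rank}\label{sec: rank}
Throughout, $q$ denotes a power of $p$. Set $t:=1+T$, and $t^c:=\sum_n\binom cnT^n\in\kk[[T]]$ for $c\in\ZZ_p$. Modulo $T^q$, the series $t^c$ depends only on $c$ modulo $q$, and $1,t,\dots,t^{q-1}$ is a basis of $\kk[[T]]/(T^q)$. Hence the $t^c$ are linearly independent over $\kk$. Their span
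\[A:=\bigoplus_{c\in\ZZ_p}\kk\,t^c\]
is the group algebra of the abstract group $\ZZ_p$, and $\Omega$ is its field of fractions.

\begin{remark}\label{rem: HS}
The operators $\partial^{[b]}$ form a Hasse--Schmidt derivation (\cite[\S27]{Matsumura}); that is,
\[h:\kk((T))\to\kk((T))[[y]],\qquad h(g)=\sum_{b\geq0}\partial^{[b]}(g)\,y^b,\]
is a ring homomorphism. Since $\partial^{[b]}(t^c)=\binom cbt^{c-b}$, we have $h(A)\subseteq A[[y]]$ and hence $h(\Omega)\subseteq\Omega[[y]]$. So $D_\Omega$ is a ring acting on $\kk((T))$.
\end{remark}

\begin{definition}
The \emph{rank} of $g\in\kk((T))$ is $\dim_\Omega D_\Omega\,g$.
\end{definition}

The next proposition is an instance of the extension of Hasse--Schmidt derivations along \'etale maps (\cite[Theorem 27.2]{Matsumura}). Over $\kk(T)$ it is close to the algebraicity criterion of \cite{SW}. We prove it by the Jacobian recursion used for \cite[Theorem 1.2]{Zhang}.

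\begin{proposition}\label{prop: algebraic}
If $g\in\kk((T))$ is algebraic over $\Omega$, then $g$ has rank at most $[\Omega(g):\Omega]$.
\end{proposition}
\begin{proof}
Each $t^c$ has the form $t^i(t^{c'})^p$ with $0\leq i<p$, so $\Omega=\Omega^p(t)$. The elements $1,t,\dots,t^{p-1}$ are linearly independent over $\kk((T))^p$. Thus $\Omega$ and $\kk((T))^p$ are linearly disjoint over $\Omega^p$, and $\kk((T))$ is separable over $\Omega$ by Mac Lane's criterion. The minimal polynomial $Q$ of $g$ therefore satisfies $Q'(g)\neq0$.

Apply $h$ to $Q(g)=0$ and take the coefficient of $y^b$, where $b\geq1$. This expresses $Q'(g)\,\partial^{[b]}(g)$ as a polynomial over $\Omega$ in the elements $\partial^{[i]}(g)$ with $i<b$. By induction, $\partial^{[b]}(g)\in\Omega(g)$ for all $b$.
\end{proof}

The ring $D_\Omega$ has zero divisors, so the following statement needs a proof.

\begin{lemma}\label{lem: infinite rank}
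Assume that $g_1,\dots,g_r\in\kk((T))$ are linearly independent over $D_\Omega$. If $P_1,\dots,P_r\in D_\Omega$ are not all zero, then $g=\sum_iP_i(g_i)$ has infinite rank.
\end{lemma}
\begin{proof}
Say $P_1\neq0$ has leading term $a\,\partial^{[n]}$. If $g$ has finite rank, then it is killed by a nonzero $\Omega$-linear combination $Q$ of operators $\partial^{[p^e]}$ with $p^e>n$. Let $a'\partial^{[q]}$ be the leading term of $Q$. The coefficient of $\partial^{[q+n]}$ in $QP_1$ is $aa'\binom{q+n}{n}=aa'\neq0$. So $\sum_iQP_i(g_i)=0$ is a nontrivial relation, a contradiction.
\end{proof}

\section{Iwasawa series and their derivatives}\label{sec: Iwasawa}
\subsection{Measures.} A \emph{measure} is a finitely additive $\kk$-valued function on the compact open subsets of $\ZZ_p$. For $w\in\ZZ_p^\times$, let $[w]\mu$ be the push-forward of $\mu$ under multiplication by $w$. We write $\mu\sim\nu$ if $\mu-\nu$ is a finite linear combination of Dirac measures.

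\begin{remark}\label{rem: dictionary}
The \emph{transform} $\mu\mapsto\int t^x\,d\mu(x)$ is a bijection from measures onto $\kk[[T]]$ (\emph{cf.} \cite[Chapter 12]{Washington}). It has the following standard properties.
\begin{enumerate}
\item The Dirac measure at $c$ has transform $t^c$. So $\mu\sim0$ if and only if its transform lies in $A$.
\item Translation by $c$ corresponds to multiplication by $t^c$, and $[w]$ corresponds to the substitution $t\mapsto t^w$.
\item Multiplication by the function $\binom xb$ corresponds to $t^b\partial^{[b]}$. These functions form a basis of the locally constant functions $\ZZ_p\to\kk$.
\item Restriction to $a+q\ZZ_p$ corresponds to projection onto the summand $t^a\kk[[T^q]]$ of $\kk[[T]]=\bigoplus_{a \bmod q}t^a\kk[[T^q]]$.
\end{enumerate}
\end{remark}

Let $\PP$ be the space of sequences $\sigma:\ZZ\to\kk$ that have a period $N$ prime to $p$ with $\sum_{n=1}^N\sigma(n)=0$. It has the basis $(\zeta^n)_n$, where $\zeta\in\kk^\times\setminus\{1\}$. For $\sigma\in\PP$, the rational function $\sum_{n\geq1}\sigma(n)t^n$ has no pole at $t=1$, so it is the transform of a measure $\mu_\sigma$. For a positive integer $m$ prime to $p$ we have
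\begin{equation}\label{eq: scaling}
[m]\mu_\sigma=\mu_{\sigma(\cdot/m)}\qquad\text{and}\qquad[-1]\mu_\sigma=-\mu_{\sigma(-\,\cdot)}-\sigma(0)\delta_0,
\end{equation}
where $\sigma(n/m):=0$ if $m\nmid n$, and $\delta_0$ is the Dirac measure at $0$. The first formula is clear. For the second, substitute $t\mapsto t^{-1}$ in $\zeta t/(1-\zeta t)$.

The following is a local form of Sinnott's independence lemma (\cite{Sinnott}; see also \cite{AR}). We need it on arbitrarily small open sets, because differential operators act on measures through locally constant functions.

\begin{lemma}\label{lem: local}
Let $w_1,\dots,w_n\in\ZZ_p^\times$ be pairwise distinct modulo $\QQ^\times$, let $\sigma_1,\dots,\sigma_n\in\PP$, and let $U\subseteq\ZZ_p$ be a nonempty compact open set. If $\big(\sum_i[w_i]\mu_{\sigma_i}\big)|_U\sim0$, then every $\sigma_i$ is zero.
\end{lemma}
\begin{proof}
We may assume that $U=a+q\ZZ_p$. Write $\sigma_i(m)=\sum_\zeta c_{i,\zeta}\zeta^m$, and choose $1\leq b_i\leq q$ with $w_ib_i\equiv a\pmod q$. We have
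\[\frac{\zeta t}{1-\zeta t}=\sum_{b=1}^q\frac{(\zeta t)^b}{1-\zeta^qt^q}.\]
By Remark \ref{rem: dictionary}, the hypothesis therefore says that
\begin{equation}\label{eq: partial fractions}
\sum_{i,\zeta}c_{i,\zeta}\,\frac{(\zeta t^{w_i})^{b_i}}{1-\zeta^qt^{qw_i}}\in A.
\end{equation}

Fix a pair $(i,\zeta)$ in this finite sum. As $\kk^\times$ is divisible, there is a homomorphism of abstract groups $\psi:\ZZ_p\to\kk^\times$ with $\psi(w_i)=\zeta^{-1}$. Choose a $\QQ$-linear map $\rho:\QQ_p\to\QQ$ with $\rho(w_i)=0$ and $\rho(w_j)\neq0$ for $j\neq i$. Then $t^c\mapsto\psi(c)z^{\rho(c)}$ defines a ring homomorphism from $A$ to the domain $\kk[z^{\QQ}]$. It kills $1-\xi^qt^{qw_j}$ exactly when $(j,\xi)=(i,\zeta)$. Multiply \eqref{eq: partial fractions} by the product of all its denominators and apply this homomorphism. Only the term indexed by $(i,\zeta)$ survives, and we get $c_{i,\zeta}=0$.
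\end{proof}

\subsection{Iwasawa series.} Write $\ZZ_p^\times=\Delta\times\Gamma$, where $\Delta$ is the torsion subgroup and $\Gamma=1+2p\ZZ_p$. Let $\omega:\ZZ_p^\times\to\Delta$ be the projection. Define $\lambda:\ZZ_p^\times\to\ZZ_p$ by $x=\omega(x)u^{-\lambda(x)}$. It restricts to an isomorphism $\Gamma\cong\ZZ_p$. Fix a set $\Delta'$ of representatives of $\Delta/\{\pm1\}$ and a prime $\ell\neq p$.

An even character of the first kind has the form $\theta=\chi\omega^j$, where $\chi$ is primitive of conductor prime to $p$ and $\chi(-1)=(-1)^j$. Set
\[\sigma_\chi(n):=\begin{cases}\chi(n)&\chi\neq1\\ 1&\chi=1,\ \ell\nmid n\\ 1-\ell&\chi=1,\ \ell\mid n\end{cases}
\qquad
e_\theta:=\begin{cases}1&\chi\neq1\\ 1-\ell\,\omega(\ell)^{j-1}t^{\lambda(\ell)}&\chi=1.\end{cases}\]
The rational function $\sum_{n\geq1}\sigma_\chi(n)t^n$ is the transform of an $\OO$-valued measure $\mu_\chi$. The reduction of $\sigma_\chi$ lies in $\PP$, and we keep the names $\sigma_\chi$ and $\mu_\chi$ for the reductions.

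\begin{remark}\label{rem: integral}
We recall the integral formula for the Iwasawa series (\cite{Sinnott}, \cite[Chapters 7 and 12]{Washington}):
\[e_\theta\,f(T,\theta)=\int_{\ZZ_p^\times}\omega(x)^{j-1}t^{\lambda(x)}\,d\mu_\chi(x).\]
Indeed, let $m\geq1$ with $m\equiv j-1\pmod{|\Delta|}$. At $t=u^{-m}$ the integrand is $x^m$. Both sides then equal $(1-\chi(p)p^m)L(-m,\chi)$, multiplied by $1-\ell^{m+1}$ if $\chi=1$.

The second formula of \eqref{eq: scaling} holds over $\OO$ as well, and shows that $\omega^{j-1}\mu_\chi$ is an even measure on $\ZZ_p^\times$. Half of the integral is therefore the integral over $\Delta'\Gamma$. The reduction $\bar e_\theta\in A$ is nonzero because $\lambda(\ell)\neq0$. Hence the reduction $F_\theta\in\kk((T))$ of $\frac12f(T,\theta)$ is defined, and
\begin{equation}\label{eq: nu}
\bar e_\theta F_\theta=\int_\Gamma t^{\lambda(x)}\,d\nu_\theta(x),\qquad\text{where}\quad\nu_\theta:=\sum_{\eta\in\Delta'}\eta^{j-1}[\eta^{-1}]\mu_\chi .
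\end{equation}
Up to $\sim$, the summands of $\nu_\theta$ are unchanged when $\eta$ is replaced by $-\eta$. Consequently
\begin{equation}\label{eq: eigen}
[\eta]\nu_\theta\sim\eta^{j-1}\nu_\theta\qquad\text{for all }\eta\in\Delta.
\end{equation}
\end{remark}

\begin{theorem}\label{thm: transcendence}
Let $\theta_1,\dots,\theta_r$ be even Dirichlet characters of the first kind with pairwise distinct reductions. Then $F_{\theta_1},\dots,F_{\theta_r}$ are linearly independent over $D_\Omega$. If $P_1,\dots,P_r\in D_\Omega$ are not all zero, then $\sum_iP_i(F_{\theta_i})$ has infinite rank and is transcendental over $\Omega$.
\end{theorem}
\begin{proof}
The second assertion follows from the first by Lemma \ref{lem: infinite rank} and Proposition \ref{prop: algebraic}. Write $\theta_i=\chi_i\omega^{j_i}$ and $\nu_i=\nu_{\theta_i}$. Suppose that the first assertion fails. Each $\bar e_{\theta_i}$ is a unit of $D_\Omega$, so there is a nontrivial relation $\sum_iP_i(\bar e_{\theta_i}F_{\theta_i})=0$. After multiplying on the left by a common denominator, we may assume that the $P_i$ have coefficients in $A$.

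\emph{Claim.} There are constants $a_{i,\gamma}\in\kk$, indexed by $i$ and by finitely many $\gamma\in\Gamma$, and not all zero, such that
\begin{equation}\label{eq: constant relation}
\sum_{i,\gamma}a_{i,\gamma}[\gamma]\nu_i\sim0\quad\text{on }\ZZ_p.
\end{equation}

By Remark \ref{rem: dictionary}, each $P_i$ acts on measures as a finite sum of distinct translations, each followed by multiplication by a locally constant function. These functions are not all zero if $P_i\neq0$. Transport the relation to $\Gamma$ by $\lambda$ and use \eqref{eq: nu}. We obtain
\[\sum_{i,\gamma}\varphi_{i,\gamma}\cdot([\gamma]\nu_i)|_\Gamma=0\]
with locally constant functions $\varphi_{i,\gamma}:\Gamma\to\kk$, not all zero. Choose a nonempty compact open set $U\subseteq\Gamma$ on which they take constant values $a_{i,\gamma}$, not all zero. The measure in \eqref{eq: constant relation} then vanishes on $U$.

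Any finite set of $p$-adic units in one class modulo $\QQ^\times$ can be written as $\{\pm wm\}$, with one $w\in\ZZ_p^\times$ and with positive integers $m$ prime to $p$. By \eqref{eq: scaling}, our measure is thus equivalent under $\sim$ to a sum of the form considered in Lemma \ref{lem: local}. That lemma shows that this sum is zero, which proves the Claim.

Next we reduce to the case in which the $\chi_i$ have pairwise distinct reductions. If $p=2$, this already holds, since $\omega$ has trivial reduction. Let $p$ be odd. By \eqref{eq: eigen}, the term $[\gamma]\nu_i$ lies in the $\omega^{j_i-1}$-eigenspace for the action of $\Delta$ on measures modulo $\sim$. Distinct powers of $\omega$ have distinct reductions, so \eqref{eq: constant relation} splits according to the value of $j_i$ modulo $p-1$. We keep one nontrivial part. The characters $\chi_i$ occurring in it have distinct reductions.

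The elements $\gamma\eta^{-1}$, with $\gamma\in\Gamma$ and $\eta\in\Delta'$, are pairwise distinct modulo $\pm1$. So expanding the $\nu_i$ turns \eqref{eq: constant relation} into
\[\sum_{i,v}b_{i,v}[v]\mu_{\chi_i}\sim0,\]
where $v$ runs over finitely many units that are distinct modulo $\pm1$, and the $b_{i,v}$ are not all zero. Choose a class modulo $\QQ^\times$ containing some $v$ with $b_{i,v}\neq0$, and write its members as $\pm wm$ as above. The integers $m$ are then distinct. By \eqref{eq: scaling} we have $[-1]\mu_\chi\sim-\chi(-1)\mu_\chi$. Apply Lemma \ref{lem: local} with $U=\ZZ_p$. For the chosen class it gives constants $b'_{i,m}$, not all zero, with
\[\sum_{i,m}b'_{i,m}\,\sigma_{\chi_i}(n/m)=0\qquad\text{for all }n\in\ZZ.\]

Let $m_0$ be the least $m$ for which some $b'_{i,m}$ is nonzero. Take $n=m_0\ell'$, where $\ell'$ is a prime larger than $\ell$ and than every $m$ in the sum. The only $m\geq m_0$ in the sum that divides $n$ is $m_0$. Hence
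\[\sum_ib'_{i,m_0}\,\chi_i(\ell')=0\quad\text{in }\kk\]
for all large primes $\ell'$. By Dirichlet's theorem on primes in progressions, this is a nontrivial linear relation among distinct characters with values in $\kk^\times$. No such relation exists, and the proof is complete.
\end{proof}

\begin{corollary}\label{cor: char 0}
Let $\theta_1,\dots,\theta_r$ be as in Theorem \ref{thm: transcendence}. The functions $\frac{d^n}{ds^n}L_p(s,\theta_i)$, for $n\geq0$ and $1\leq i\leq r$, are linearly independent over the ring generated by $\overline{\QQ}_p[s]$ and the functions $\gamma^s$ with $\gamma\in\Gamma$.
\end{corollary}
\begin{proof}
Substitute $t=u^s$. Then $s$, $\gamma^s$ and $\frac d{ds}$ become nonzero multiples of $\log t$, of some $t^c$, and of $t\frac d{dT}$. A nontrivial relation thus takes the form
\[\sum_m(\log t)^m\sum_iP_{i,m}\big(f(T,\theta_i)\big)=0.\]
Here the $P_{i,m}$ are linear combinations, not all zero, of the operators $t^c\partial^{[b]}$. Their coefficients, and the values of the $\theta_i$, lie in a finite extension $K$ of $\QQ_p$.

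The function $\log t$ vanishes at all $p$-power roots of unity, whereas a nonzero element of $\OO_K[[T]]$ has finitely many zeros in the open unit disc. So $\log t$ is transcendental over $\OO_K[[T]]$, and each inner sum vanishes. Choose $m$ such that the $P_{i,m}$ are not all zero. Scale these operators by a common factor, so that their coefficients are integral and one coefficient is a unit. The reduction of this relation contradicts Theorem \ref{thm: transcendence}.
\end{proof}

\section{Holonomic $D$-modules}\label{sec: holonomic}
\subsection{Holonomic series.} Let $B$ be a commutative ring and $x=(x_1,\dots,x_d)$. We use multi-index notation. The operators $x^a\partial^{[b]}$ act on $B[[x]]$, and we let $\sF_i$ be the $B$-span of those with $|a|+|b|\leq i$. This is the Bernstein filtration.

\begin{definition}
A series $g\in B[[x]]$ is \emph{holonomic}, with constant $C$, if the $B$-module $\sF_i\,g$ is generated by at most $Ci^d$ elements for every $i\geq1$.
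\end{definition}

Over a field, this says that the $D$-module generated by $g$ is holonomic in the sense of \cite{Bavula,Lyubeznik}; see \cite[\S3]{Zhang}.

For $g=\sum_na_nx^n$ and $\beta\in[0,q)^d$, set $g_\beta:=\sum_na_{qn+\beta}\,x^n$, so that
\begin{equation}\label{eq: sections}
g=\sum_\beta x^\beta g_\beta(x^q).
\end{equation}
Let $W_q(g)$ be the $B$-span of these $q^d$ series. The next proposition says that holonomicity bounds $W_q(g)$ independently of $q$. Related bounds along the Frobenius filtration appear in \cite{Bogvad}, and for equations of order two in \cite{Beukers}.

\begin{proposition}\label{prop: width}
Let $B=\ZZ/p^\alpha$, or let $B=\kk$ and $\alpha=1$. If $g\in B[[x]]$ is holonomic with constant $C$, then $W_q(g)$ is generated by at most $C(2d(\alpha+1))^d$ elements for every $q$.
\end{proposition}
\begin{proof}
Let $S$ be the shift on $q$-periodic functions $\ZZ\to B$. Since $(S-1)^q\equiv S^q-1\pmod p$ as polynomials, $(S-1)^{\alpha q}$ kills every such function. By Newton's interpolation formula, the function agrees for $n\geq0$ with a linear combination of the $\binom nb$ with $b<\alpha q$. Now $x^b\partial^{[b]}$ multiplies $x^n$ by $\binom nb$. Hence the projection onto the monomials whose exponent is congruent to $\beta$ modulo $q$ lies in $\sF_{2d\alpha q}$. It sends $g$ to $x^\beta g_\beta(x^q)$.

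Multiplying by $x^{\gamma-\beta}$ for $\gamma\in[q,2q)^d$, we find that
\[\bigoplus_{\gamma\in[q,2q)^d}x^\gamma\,\{w(x^q)\mid w\in W_q(g)\}\ \subseteq\ \sF_{2d(\alpha+1)q}\,g.\]
The sum is direct because the $\gamma$ are distinct modulo $q$. Over $B$, the minimal number of generators is additive on direct sums and does not increase on passing to a submodule. So $q^d$ times the minimal number of generators of $W_q(g)$ is at most $C(2d(\alpha+1)q)^d$.
\end{proof}

\begin{proposition}\label{prop: substitution}
If $g\in\kk[[x]]$ is holonomic and $s_1,\dots,s_d\in\Omega\cap T\kk[[T]]$, then $g(s)=g(s_1,\dots,s_d)$ has finite rank.
\end{proposition}
\begin{proof}
For $b<q$, the operator $\partial^{[b]}$ is linear over $\kk[[T^q]]$, and this ring contains each $g_\beta(s^q)$. By \eqref{eq: sections},
\[\partial^{[b]}(g(s))=\sum_\beta\partial^{[b]}(s^\beta)\,g_\beta(s^q),\]
and $\partial^{[b]}(s^\beta)\in\Omega$ by Remark \ref{rem: HS}. So the elements $\partial^{[b]}(g(s))$ with $b<q$ span an $\Omega$-space of dimension at most $\dim_\kk W_q(g)$. By Proposition \ref{prop: width}, this is bounded independently of $q$.
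\end{proof}

\subsection{Reductions of $D$-finite series.} A formal power series over a field $K$ of characteristic $0$ is \emph{$D$-finite} if its partial derivatives of all orders span a finite-dimensional $K(x)$-space. A sequence is $P$-recursive exactly when its generating series is $D$-finite \cite{Stanley}.

The reduction of a differential equation modulo $p$ says little about the operators $\partial^{[p^e]}$. We therefore bound the growth of $\sF_i\,g$ before reducing.

\begin{lemma}\label{lem: D-finite}
Let $B$ be $\ZZ$ or $\OO$, with field of fractions $K$. If $g\in B[[x]]$ is $D$-finite, then $g$ is holonomic. So is its image over every quotient ring of $B$, with the same constant.
\end{lemma}
\begin{proof}
Let $g_1=g,g_2,\dots,g_r$ span the $K(x)$-space generated by the derivatives of $g$. There are polynomials $Q\neq0$ and $Q_{jkl}$, of degree at most $c$ say, with $Q\,\partial_jg_k=\sum_lQ_{jkl}\,g_l$. By induction on $|b|$,
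\[\partial^{[b]}g\in Q^{-|b|}\sum_lK[x]_{\leq c|b|}\,g_l.\]
It follows that $\sF_i\,g\subseteq Q^{-i}\sum_lK[x]_{\leq(c+1)i}\,g_l$. For $i\geq1$, this $K$-space has dimension at most $r(c+2)^di^d$. The $B$-module $\sF_i\,g$ is finitely generated and torsion-free. It is therefore free, of rank at most $r(c+2)^di^d$. Over a quotient ring of $B$, the image of a basis is a set of generators.
\end{proof}

A \emph{pattern of side $N$} of an array $(a_n)_{n\in\mathbb N^d}$ is a function on $[0,N)^d$ of the form $\beta\mapsto a_{n+\beta}$.

\begin{theorem}\label{thm: complexity}
Let $g=\sum_na_nx^n\in\ZZ[[x_1,\dots,x_d]]$ be $D$-finite. There is a constant $C$ such that $g$ is holonomic with constant $C$ modulo every prime power $p^\alpha$. Set $\kappa:=C(2d(\alpha+1))^d$. For every $N\geq1$, the array $(a_n\bmod p^\alpha)$ has at most
\[p^{\,d+2^d\alpha\kappa}\,N^d\]
patterns of side $N$.
\end{theorem}
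\begin{proof}
The first assertion is Lemma \ref{lem: D-finite}. We work modulo $p^\alpha$, and choose $q$ with $N\leq q<pN$. Call the function $\beta\mapsto a_{qn+\beta}$ on $[0,q)^d$ the \emph{block} at $n$. By Proposition \ref{prop: width}, all the $g_\beta$ are linear combinations of at most $\kappa$ fixed series. The block at $n$ is determined by the coefficients of $x^n$ in these series. So there are at most $p^{\alpha\kappa}$ distinct blocks.

A pattern of side $N$ is determined by $2^d$ adjacent blocks and by its position modulo $q$. Hence there are at most $q^dp^{2^d\alpha\kappa}$ patterns.
\end{proof}

\begin{corollary}\label{cor: not D-finite}
Let $g\in\OO[[x_1,\dots,x_d]]$ be $D$-finite, and let $s_1,\dots,s_d\in\Omega\cap T\kk[[T]]$. Then $F_\theta\neq\bar g(s_1,\dots,s_d)$ for every even character $\theta$ of the first kind.
\end{corollary}
\begin{proof}
The right-hand side has finite rank by Lemma \ref{lem: D-finite} and Proposition \ref{prop: substitution}. The left-hand side has infinite rank by Theorem \ref{thm: transcendence}.
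\end{proof}

\section{A $P$-recursive sequence that is not automatic modulo $2$}\label{sec: example}
Theorem \ref{thm: complexity} cannot be explained by automaticity. The example below rests on the transcendence of $(1+T)^c$ for irrational $c\in\ZZ_p$, due to Mend\`es France and van der Poorten \cite{MP}. This also follows from the linear independence of the series $t^{a+bc}$ with $a,b\in\mathbb N$.

\begin{example}\label{ex: not automatic}
Set $Q(X):=(X^2+X+1)(X^3-3)$, and define $a_0=1$ and
\[(n+1)\,a_{n+1}=3\,Q(n)\,a_n.\]
The sequence begins $1,-9,81,2835,663390$.

\emph{Claim.} Every $a_n$ is an integer, and $(a_n\bmod2)$ is not $2$-automatic.

\begin{proof}
We have $a_n=\frac{3^n}{n!}\prod_{i<n}Q(i)$, which lies in $\ZZ_3$. For every prime $l\neq3$, the polynomial $Q$ has a root $c\in\ZZ_l$. One can take a primitive cube root of unity if $l\equiv1\pmod3$, and a cube root of $3$ if $l\equiv2\pmod3$. Writing $Q=(X-c)Q_1$ with $Q_1\in\ZZ_l[X]$, we get
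\[a_n=(-3)^n\binom cn\prod_{i<n}Q_1(i)\in\ZZ_l.\]
Hence $a_n\in\ZZ$.

For $l=2$ we have $Q_1\equiv(X^2+X+1)^2\pmod2$, so every $Q_1(i)$ is odd. Therefore $\sum_na_nT^n\equiv(1+T)^c\pmod2$ with $c=\sqrt[3]3\in\ZZ_2$. This series is transcendental over $\mathbb F_2(T)$, and the Claim follows from Christol's theorem.
\end{proof}
\end{example}

This sequence grows faster than any exponential. It says nothing about the expectation that $D$-finite series with integer coefficients and positive radius of convergence are algebraic modulo almost all primes.

\end{document}
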